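\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{A Short Proof of Existence and Uniqueness for the SQG Vortex-Wave System under the Plateau Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cobb, Donati and Godard-Cadillac on the SQG vortex-wave system with $0<s<1$. For an active scalar that is constant near the point-vortex, this theorem provides a unique local classical solution, a stability estimate and a blow-up criterion. Our proof uses a single energy estimate, which bears on the difference of two solutions. It works in $H^k$ for every real $k>3$ and gives stability up to $H^{k-1}$.
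\end{abstract}

\section*{Introduction}

This note is about the interaction of a point-vortex with a smooth background in the surface quasi-geostrophic equation
\begin{equation}\tag{SQG}\label{SQG}
    \partial_t\theta+v\cdot\nabla\theta=0,\qquad v=-\nabla^\perp(-\Delta)^{-s}\theta .
\end{equation}
The unknown $\theta(t,x)$, with $x\in\R^2$, is called the active scalar. We take $0<s<1$ and write $(x_1,x_2)^\perp=(-x_2,x_1)$. The value $s=1$ would give the 2D Euler equation in vorticity form.

Local well-posedness for \eqref{SQG} goes back to Constantin, Majda and Tabak~\cite{CMT} for $s=1/2$. When $s<1/2$ the velocity is less regular than the scalar. Chae, Constantin, C\'ordoba, Gancedo and Wu~\cite{CCCGW} saw that the skew-symmetry of $\theta\mapsto v$ makes up for this loss, and they solved the equation in $H^4$. Finer commutator estimates lower the exponent to any $k>3-2s$, see~\cite{HKZ, Li}. Further estimates of this kind are in the recent paper~\cite{Kumar}.

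Adding a moving Dirac mass to the scalar leads to the \emph{vortex-wave system}. For the Euler equation this model is due to Marchioro and Pulvirenti~\cite{MP} and to Starovoitov~\cite{Star}. Its solutions are unique when the vorticity is initially constant near the point-vortex~\cite{Star, LM}, a condition known as the \emph{plateau hypothesis} and recently weakened by Meyer~\cite{Meyer}. For \eqref{SQG}, Cobb, Donati and Godard-Cadillac~\cite[Theorem~1.1]{CDG} proved local existence, uniqueness, stability and a blow-up criterion under the plateau hypothesis. We know of no other proof of their theorem. A related problem with a moving rigid region and $s=1/2$ is treated in~\cite{GR}.

The proof in~\cite{CDG} uses two nested approximations, compactness, and the convergence of regularized kernels in Besov spaces. It contains two separate energy estimates, one for the $H^k$ norm coupled with the radius of the plateau, and one for stability. Each is a case analysis of a Leibniz expansion, completed by the commutator estimate of~\cite{CCCGW}. Our aim is to prove the same theorem with less, and we do so through three observations.
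\begin{enumerate}
    \item The field of the point-vortex can be truncated once, at a fixed radius, before anything is solved. The approximate solutions then need no plateau, and the Biot-Savart law is never regularized.
    \item The two terms that threaten to lose derivatives have the same form $b\cdot Df$, where $D$ is a Fourier multiplier with an odd Lipschitz symbol. One pointwise inequality on symbols treats both, for all $s$ and at every order of regularity that we need.
    \item The system is invariant under translations. Hence the $H^k$ bound follows from the $H^{k-1}$ stability estimate, applied to a solution and its translates.
\end{enumerate}

The ingredients have well-known origins, and what we contribute is their combination. Truncating the kernel inside the plateau, and controlling the plateau through the fact that the vortex only turns particles around itself, are ideas from the Euler theory~\cite{MP, LM} that are also used in~\cite{CDG}. The use of skew-symmetry comes from~\cite{CCCGW}. For $D=\nabla$, our Lemma~\ref{lem:comm} is the classical transport estimate, see~\cite{Kato} and~\cite[Chapter~3]{BCD}. Comparing a solution with its translates is the usual way to get $BV$ bounds from Kru\v{z}kov's contraction estimate for conservation laws~\cite{Kruzkov}. Friedrichs' scheme, and convergence in a low norm under a bound in a high norm, are textbook methods~\cite{BCD, MB}. None of these works is needed to read the proof.

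\section{Presentation of the Problem and Main Result}

\subsection{The System and its Solutions}

Let $A=-\nabla^\perp(-\Delta)^{-s}$ be the Fourier multiplier with symbol $-i\xi^\perp|\xi|^{-2s}$. Its kernel, in the principal value sense, is
\begin{equation*}
    K_s(x)=c_s\frac{x^\perp}{|x|^{4-2s}},\qquad c_s=\frac{(1-s)\Gamma(1-s)}{2^{2s-1}\pi\Gamma(s)}.
\end{equation*}
With $z(t)$ the position of the point-vortex, the vortex-wave system is
\begin{equation}\label{eq:VW}
    \begin{cases}
        \partial_t\theta+\big(v+K_s(x-z(t))\big)\cdot\nabla\theta=0,\\
        z'(t)=v(t,z(t)),\\
        v=A\theta .
    \end{cases}
\end{equation}

\begin{definition}\label{def:sol}
    Let $k>3$, and let $I$ be $[0,T]$ or $[0,T)$. A \emph{solution} on $I$ is a pair $\theta\in L^\infty_{\rm loc}(I;H^k(\R^2))$, $z\in C^1(I;\R^2)$ satisfying~\eqref{eq:VW}, the transport equation being understood in the sense of distributions outside the curve $\Sigma=\{(t,z(t)):t\in I\}$.
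\end{definition}

Such a pair is automatically a classical solution outside $\Sigma$. Indeed $\theta$, $\nabla\theta$ and $v$ are bounded and Lipschitz in $x$, locally uniformly in $t$ (see Section~\ref{sec:fourier}). By the equation, $\theta$ is locally Lipschitz in $(t,x)$ outside $\Sigma$, and we take its continuous representative. Together with the $H^k$ bound, this makes $t\mapsto\theta(t)$ weakly continuous in $H^k$. Thus $\theta$, $\nabla\theta$ and $v$ are continuous in $t$ for each $x$, hence jointly continuous. The equation now shows that $\theta$ is $C^1$ outside $\Sigma$.

\subsection{Local Existence, Stability and Blow-up}

\begin{theorem}\label{thm:main}
    Let $0<s<1$ and let $k>3$ be real. Let $z_0\in\R^2$, and let $\theta_0\in H^k(\R^2)$ be constant on a disc $B(z_0,R_0)$ with $R_0>0$.
    \begin{itemize}
        \item[$(i)$] Existence and uniqueness: for some $T>0$, system~\eqref{eq:VW} has a solution with datum $(\theta_0,z_0)$ such that
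        \begin{equation*}
            \theta\in L^\infty([0,T];H^k(\R^2))\cap C^1([0,T]\times\R^2),\qquad z\in C^1([0,T];\R^2).
        \end{equation*}
        Any two solutions with this datum agree as long as both are defined.

        \item[$(ii)$] Stability: for $i=1,2$, let $(\theta_i,z_i)$ be a solution on $[0,T]$ with $\theta_i(0)$ constant on $B(z_i(0),R_i)$, $R_i>0$. There are $T_0>0$ and $C>0$, depending only on $s$, $k$, the radii $R_i$ and the norms $\|\theta_i(0)\|_{H^k}$, such that for $0\le t\le\min(T,T_0)$ and $2\le\ell\le k-1$,
        \begin{equation}\label{eq:stab}
            \|\theta_1(t)-\theta_2(t)\|_{H^\ell}+|z_1(t)-z_2(t)|\le C\Big(\|\theta_1(0)-\theta_2(0)\|_{H^\ell}+|z_1(0)-z_2(0)|\Big).
        \end{equation}

        \item[$(iii)$] Blow-up criterion: for a solution on $[0,T^*)$, $T^*<\infty$, with datum $(\theta_0,z_0)$, set
        \begin{equation*}
            R(t)=\sup\big\{r\ge0:\ \nabla\theta(t)\equiv0\text{ on }B(z(t),r)\big\}.
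        \end{equation*}
        If $R(t)\to0$ as $t\to T^*$, then $\displaystyle\int_0^{T^*}\|\theta(t)\|_{H^{3-2s}}\,\dd t=+\infty$.
    \end{itemize}
\end{theorem}

Existence is proved in Section~\ref{sec:existence}, uniqueness and point $(ii)$ in Section~\ref{sec:uniqueness}, and point $(iii)$ in Section~\ref{sec:blowup}.

This statement contains~\cite[Theorem~1.1]{CDG}. There, $k\ge4$ and $2\le\ell\le k-2$ are integers, and point $(ii)$ assumes that $|z_1(0)-z_2(0)|$ is small. The paper~\cite{CDG} also discusses a directional version of $(iii)$, weak solutions and several vortices. We do not consider those separate results.

\section{Functional Analysis and Truncation}

\subsection{Fourier Estimates}\label{sec:fourier}

Functions and vector fields are real-valued. We normalize the Fourier transform so that $f(x)=\int\wh f(\xi)e^{ix\cdot\xi}\,\dd\xi$, which gives $\wh{fg}=\wh f\star\wh g$ and $\|f\|_{L^\infty}\le\|\wh f\|_{L^1}$. We set
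\begin{equation*}
    \jb\xi=(1+|\xi|^2)^{1/2},\qquad (f,g)_{H^\ell}=\int\jb\xi^{2\ell}\,\wh f\;\overline{\wh g}\,\dd\xi,\qquad m=k-1 .
\end{equation*}
The projection on the frequencies $|\xi|\le N$ is denoted by $P_N$. Unless stated otherwise, the constants in $\lesssim$ depend only on $s$ and $k$. As $m>2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
    \|\jb\xi^{1-m}g\|_{L^1}\lesssim\|g\|_{L^2}.
\end{equation}

The velocity need not be in $L^2$ when $s>1/2$, so we measure it with the norm
\begin{equation*}
    \|b\|_Y=\|\jb\xi\,\wh b\|_{L^1}+\||\xi|^m\,\wh b\|_{L^2}.
\end{equation*}
By~\eqref{eq:CS} we have $\|b\|_{W^{1,\infty}}\lesssim\|b\|_Y\lesssim\|b\|_{H^m}$. Finally, let $A_0$ be the multiplier with symbol $-i\xi^\perp\max(1,|\xi|)^{-2s}$. This symbol is odd. It is also Lipschitz, being continuous with a bounded gradient on each side of the unit circle.

\begin{lemma}\label{lem:basic}
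    The following inequalities hold, the last one with $\delta=|x-y|>0$ and $C_0=C_0(s)$:
    \begin{gather}
        \|bf\|_{H^m}\lesssim\|b\|_Y\|f\|_{H^m},\label{eq:prod}\\
        \|Af\|_{L^\infty}\lesssim\|f\|_{H^2},\qquad\|Af\|_Y\lesssim\|f\|_{H^k},\qquad\|(A-A_0)f\|_Y\lesssim\|f\|_{L^2},\label{eq:A}\\
        |Af(x)-Af(y)|\le C_0\,\|f\|_{H^{3-2s}}\;\delta\,(1+|\ln\delta|).\label{eq:LL}
    \end{gather}
\end{lemma}

\begin{proof}
    From $\jb\xi^m\lesssim\jb\eta^m+|\xi-\eta|^m$ and Young's inequality we get
    \begin{equation*}
        \big\|\jb\xi^m\big(|\wh b|\star|\wh f|\big)\big\|_{L^2}\lesssim\|\wh b\|_{L^1}\|f\|_{H^m}+\||\xi|^m\wh b\|_{L^2}\|\wh f\|_{L^1},
    \end{equation*}
    and~\eqref{eq:prod} follows by~\eqref{eq:CS}.

    Since $0<s<1$, the function $|\xi|^{1-2s}\jb\xi^{-2}$ is in $L^2(\R^2)$. Hence $\|\wh{Af}\|_{L^1}\lesssim\|f\|_{H^2}$ and $\|\jb\xi\wh{Af}\|_{L^1}\lesssim\|f\|_{H^3}$. With $|\xi|^{m+1-2s}\le\jb\xi^k$, this gives the first two bounds in~\eqref{eq:A}. The third follows from the second, because a comparison of symbols shows that $\|(A-A_0)f\|_Y\le\|AP_1f\|_Y$.

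    For~\eqref{eq:LL}, we use $|e^{ix\cdot\xi}-e^{iy\cdot\xi}|\le2|\xi|\min(\delta,|\xi|^{-1})$ and $|\xi|^{2-2s}\le\jb\xi^{3-2s}\jb\xi^{-1}$ to write
    \begin{equation*}
        |Af(x)-Af(y)|\le2\|f\|_{H^{3-2s}}\left(\int\frac{\min(\delta,|\xi|^{-1})^2}{\jb\xi^2}\,\dd\xi\right)^{1/2}.
    \end{equation*}
    Splitting at $|\xi|=1/\delta$ bounds the integral by $\pi\delta^2\ln(1+\delta^{-2})+\pi\delta^2$.
\end{proof}

\subsection{The Commutator Estimate}

The next lemma contains the only cancellation in the energy estimate. We will apply it with $D=\nabla$ and with $D=A_0$.

\begin{lemma}\label{lem:comm}
    Let $d:\R^2\to\R^2$ be odd and $L$-Lipschitz, and let $D$ be the multiplier with symbol $i\,d(\xi)$. For every vector field $b$ with $\|b\|_Y<\infty$, every $f\in H^k$ and every $0\le\ell\le m$,
    \begin{equation*}
        \big|(b\cdot Df,f)_{H^\ell}\big|\lesssim L\,\|b\|_Y\|f\|_{H^\ell}^2 .
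    \end{equation*}
\end{lemma}

\begin{proof}
    Put $g=\jb\xi^\ell\wh f$ and $q=\jb\xi/\jb\eta$. Since $|d(\eta)|\le L|\eta|$, we have $Df\in H^m$, and
    \begin{equation*}
        J:=(b\cdot Df,f)_{H^\ell}=i\iint q^\ell\,d(\eta)\cdot\wh b(\xi-\eta)\,g(\eta)\,\overline{g(\xi)}\,\dd\eta\,\dd\xi .
    \end{equation*}
    The integral converges absolutely by the proof of~\eqref{eq:prod}. As $d$ is odd, $Df$ is real, and so is $J$. We conjugate the formula, use $\overline{\wh b(\zeta)}=\wh b(-\zeta)$, exchange $\xi$ and $\eta$, and add the result to the original. This gives
    \begin{equation*}
        2J=i\iint\sigma(\xi,\eta)\cdot\wh b(\xi-\eta)\,g(\eta)\,\overline{g(\xi)}\,\dd\eta\,\dd\xi,\qquad\sigma(\xi,\eta)=q^\ell d(\eta)-q^{-\ell}d(\xi).
    \end{equation*}
    The modulus of this integrand is symmetric in $(\xi,\eta)$, so it is enough to integrate it over $|\eta|\le|\xi|$. In that region $1\le q\le1+\lambda$ with $\lambda=|\xi-\eta|/\jb\eta$, and therefore
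    \begin{equation*}
        0\le q^\ell-q^{-\ell}\le2(q^\ell-1)\le2\big((1+\lambda)^m-1\big)\lesssim\lambda+\lambda^m .
    \end{equation*}
    Writing $\sigma=q^{-\ell}\big(d(\eta)-d(\xi)\big)+(q^\ell-q^{-\ell})\,d(\eta)$, we obtain
    \begin{equation*}
        |\sigma(\xi,\eta)|\lesssim L\Big(|\xi-\eta|+|\xi-\eta|^m\jb\eta^{1-m}\Big).
    \end{equation*}
    Young's inequality now yields
    \begin{equation*}
        |J|\lesssim L\,\|g\|_{L^2}\Big(\||\xi|\,\wh b\|_{L^1}\|g\|_{L^2}+\||\xi|^m\,\wh b\|_{L^2}\|\jb\xi^{1-m}g\|_{L^1}\Big),
    \end{equation*}
    and~\eqref{eq:CS} ends the proof.
\end{proof}

\subsection{Truncation of the Field of the Point-Vortex}\label{sec:trunc}

Fix a radial function $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near the origin. Given $\rho>0$, let
\begin{equation*}
    G(x)=\big(1-\chi(x/\rho)\big)K_s(x).
\end{equation*}
This field is smooth, and it is $O(|x|^{2s-3})$ at infinity together with all its derivatives. As $s<1$, it belongs to every $H^j$. The \emph{truncated system} is~\eqref{eq:VW} with $G(x-z(t))$ in place of $K_s(x-z(t))$, the law $v=A\theta$ being unchanged. Since $G=K_s$ outside $B(0,\rho)$, the two systems are equivalent for any pair $(\theta,z)$ such that
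\begin{equation}\label{eq:tube}
    \theta\ \text{ is constant on the tube }\ \{(t,x):|x-z(t)|<\rho\}.
\end{equation}

We write $U=(\theta,z)$ and work in the Hilbert spaces $X^\ell=H^\ell\times\R^2$, with $\|U\|_{X^\ell}^2=\|\theta\|_{H^\ell}^2+|z|^2$. The truncated system then reads
\begin{equation*}
    U'=F(U),\qquad F(\theta,z)=\Big(-\big(A\theta+G(\cdot-z)\big)\cdot\nabla\theta,\ (A\theta)(z)\Big).
\end{equation*}
Note that $F(0,z)=0$. We also set $\Pi_N(\theta,z)=(P_N\theta,z)$ and $\Pi_\infty=\mathrm{Id}$. These are orthogonal projections in every $X^\ell$.

\section{Local Existence of Classical Solutions}\label{sec:existence}

Here we establish the existence part of Theorem~\ref{thm:main}-$(i)$, in the following quantitative form.

\begin{theorem}\label{thm:exist}
    Let $(\theta_0,z_0)$ be as in Theorem~\ref{thm:main}, and let $E_0=(2+\|\theta_0\|_{H^k}^2)^{1/2}$. There is $T=T(s,k,R_0,E_0)>0$ such that~\eqref{eq:VW} has a solution on $[0,T]$ with this datum, with $\theta\in C^1([0,T]\times\R^2)$ and $\|\theta(t)\|_{H^k}\le2E_0$ for all $t\in[0,T]$.
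\end{theorem}

\subsection{\textsl{A Priori} Estimates}

\subsubsection{Estimate for a Difference}

\begin{proposition}\label{prop:diff}
    There is $C_*=C_*(s,k,\rho)$ with the following property. Let $U_i=(\theta_i,z_i)\in X^k$ for $i=1,2$, and let $M=1+\|\theta_1\|_{H^k}+\|\theta_2\|_{H^k}$. Then
    \begin{align}
        \|F(U_1)-F(U_2)\|_{X^{k-1}}&\le C_*M\,\|U_1-U_2\|_{X^k},\label{eq:lip}\\
        \big(F(U_1)-F(U_2),\,U_1-U_2\big)_{X^\ell}&\le C_*M\,\|U_1-U_2\|_{X^\ell}^2\qquad\text{for }2\le\ell\le k-1.\label{eq:mono}
    \end{align}
\end{proposition}

\begin{proof}
    In this proof the constants may depend on $\rho$. Let $f=\theta_1-\theta_2$, $y=z_1-z_2$ and $u_1=A\theta_1+G(\cdot-z_1)$. The first component of $F(U_2)-F(U_1)$ equals
    \begin{equation}\label{eq:three}
        u_1\cdot\nabla f+\nabla\theta_2\cdot A_0f+w\cdot\nabla\theta_2,\qquad w=(A-A_0)f+G(\cdot-z_1)-G(\cdot-z_2).
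    \end{equation}
    By~\eqref{eq:A}, and since $\|G(\cdot-z_1)-G(\cdot-z_2)\|_{H^m}\le|y|\,\|G\|_{H^k}$, we have
    \begin{equation*}
        \|u_1\|_Y+\|\nabla\theta_2\|_Y\lesssim M,\qquad\|w\|_Y\lesssim\|f\|_{L^2}+|y| .
    \end{equation*}
    By~\eqref{eq:prod}, the first two terms of~\eqref{eq:three} have $H^m$ norm $\lesssim M\|f\|_{H^k}$. By Lemma~\ref{lem:comm}, their $H^\ell$ scalar product with $f$ has modulus $\lesssim M\|f\|_{H^\ell}^2$. The third term has $H^m$ norm $\lesssim M(\|f\|_{L^2}+|y|)$, again by~\eqref{eq:prod}. For the second component, \eqref{eq:A} gives
    \begin{equation}\label{eq:ode}
        |A\theta_1(z_1)-A\theta_2(z_2)|\le\|\nabla A\theta_1\|_{L^\infty}|y|+\|Af\|_{L^\infty}\lesssim M|y|+\|f\|_{H^2}.
    \end{equation}
    Adding these bounds proves both inequalities.
\end{proof}

\begin{corollary}\label{cor:gronwall}
    Let $1\le N\le\infty$. For $i=1,2$, let $U_i\in L^\infty([0,T];X^k)$ satisfy $\Pi_NU_i=U_i$ and $U_i(t)=U_i(0)+\int_0^t\Pi_NF(U_i)\,\dd\tau$. Then for $2\le\ell\le k-1$ and $0\le t\le T$, with $M$ as above,
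    \begin{equation*}
        \|U_1(t)-U_2(t)\|_{X^\ell}\le\exp\left(C_*\int_0^tM\,\dd\tau\right)\|U_1(0)-U_2(0)\|_{X^\ell}.
    \end{equation*}
\end{corollary}

\begin{proof}
    By~\eqref{eq:lip}, $V=U_1-U_2$ is Lipschitz in time with values in $X^\ell$. As $\Pi_NV=V$, we have $\frac{\dd}{\dd t}\|V\|_{X^\ell}^2=2(F(U_1)-F(U_2),V)_{X^\ell}$ almost everywhere. We conclude with~\eqref{eq:mono} and Gr\"onwall's lemma.
\end{proof}

\subsubsection{Estimate for the Radius}

The function
\begin{equation*}
    \Phi(r)=\int_1^r\frac{\dd\delta}{\delta\,(1+|\ln\delta|)}
\end{equation*}
is an increasing $C^1$ bijection from $(0,\infty)$ onto $\R$.

\begin{lemma}\label{lem:plateau}
    Let $(\theta,z)$ be a solution on $I$ of~\eqref{eq:VW} or of the truncated system, with $\theta(0)\equiv\beta$ on $B(z(0),R_0)$. Then for all $t\in I$ we have $\theta(t)\equiv\beta$ on $B(z(t),r(t))$, where $r(t)>0$ is defined by
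    \begin{equation*}
        \Phi(r(t))=\Phi(R_0)-C_0\int_0^t\|\theta(\tau)\|_{H^{3-2s}}\,\dd\tau .
    \end{equation*}
\end{lemma}

\begin{proof}
    Let $W$ be $K_s$ or $G$, according to the system. In both cases $x\cdot W(x)=0$. Outside $\Sigma$, the field $v+W(x-z)$ is continuous and locally Lipschitz in $x$. Given $x$ with $0<|x-z(t)|<r(t)$, we follow backwards its integral curve $\gamma$ with $\gamma(t)=x$. The distance $\delta(\tau)=|\gamma(\tau)-z(\tau)|$ satisfies
    \begin{equation*}
        \delta'=\frac{\gamma-z}{\delta}\cdot\big(v(\tau,\gamma)-v(\tau,z)\big),\qquad\text{so that}\qquad\left|\frac{\dd}{\dd\tau}\Phi(\delta)\right|\le C_0\|\theta(\tau)\|_{H^{3-2s}}
    \end{equation*}
    by~\eqref{eq:LL}. Hence $\delta$ stays in a compact subset of $(0,\infty)$, the curve exists on all of $[0,t]$, and $\Phi(\delta(0))<\Phi(R_0)$. As $\theta$ is constant along $\gamma$, we get $\theta(t,x)=\theta(0,\gamma(0))=\beta$. The case $x=z(t)$ follows by continuity.
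\end{proof}

\subsection{Construction of a Solution}

We now prove Theorem~\ref{thm:exist}. The truncation radius is $\rho=R_0/2$ throughout.

\subsubsection{Step 1: Uniform Bounds by Translation}

For an integer $N\ge1$, consider
\begin{equation}\label{eq:friedrichs}
    U_N'=\Pi_NF(U_N),\qquad U_N(0)=(P_N\theta_0,z_0).
\end{equation}
All the $X^\ell$ norms are equivalent on $\Pi_NX^0$, so by~\eqref{eq:lip} the map $\Pi_NF$ is Lipschitz on bounded subsets of this space. The Cauchy-Lipschitz theorem gives a maximal solution $U_N=(\theta_N,z_N)$. Set
\begin{equation*}
    E(t)=\big(2+\|\theta_N(t)\|_{H^k}^2\big)^{1/2},\qquad\Lambda(t)=\exp\left(3C_*\int_0^tE\,\dd\tau\right).
\end{equation*}

The differential equation in~\eqref{eq:friedrichs} is also solved by the constant $(0,z_0)$, and by the translate $(\theta_N(t,\cdot-h),z_N(t)+h)$ for each $h\in\R^2$. We compare $U_N$ with each of them through Corollary~\ref{cor:gronwall}, with $\ell=k-1$ and $M\le3E$. For the translates, we divide by $|h|$ and let $h\to0$ along the $j$-th axis. This gives
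\begin{align*}
    \|\theta_N(t)\|_{H^{k-1}}^2&\le\Lambda(t)^2\,\|\theta_0\|_{H^{k-1}}^2,\\
    \|\partial_j\theta_N(t)\|_{H^{k-1}}^2+1&\le\Lambda(t)^2\big(\|\partial_j\theta_0\|_{H^{k-1}}^2+1\big),\qquad j=1,2.
\end{align*}
The sum of these three inequalities is $E(t)^2\le\Lambda(t)^2E_0^2$.

Let $T_1=1/(12C_*E_0)$. If $t\le T_1$ and $E\le2E_0$ on $[0,t]$, then $\Lambda(t)\le e^{1/2}<2$. By continuity, the bound $E\le2E_0$ therefore holds as long as $U_N$ exists and $t\le T_1$. Applying~\eqref{eq:lip} to $U_N$ and $(0,z_N)$, we obtain for these times
\begin{equation}\label{eq:unif}
    \|\theta_N(t)\|_{H^k}\le2E_0,\qquad\|F(U_N(t))\|_{X^{k-1}}\le6C_*E_0^2 .
\end{equation}
The second bound controls $z_N'$. Thus $U_N$ exists on $[0,T_1]$ and is bounded there in $X^k$, uniformly in $N$.

\subsubsection{Step 2: Convergence}

Write $U_N'=F(U_N)+e_N$ with $e_N=(\Pi_N-\mathrm{Id})F(U_N)$. By~\eqref{eq:unif}, for every $\ell<k-1$,
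\begin{equation}\label{eq:error}
    \sup_{[0,T_1]}\|e_N\|_{X^\ell}\le6C_*E_0^2\,N^{\ell-(k-1)}\longrightarrow0 .
\end{equation}
Inequality~\eqref{eq:mono} with $\ell=2$ gives, with $C$ independent of $N$ and $N'$,
\begin{equation*}
    \frac{\dd}{\dd t}\|U_N-U_{N'}\|_{X^2}^2\le C\|U_N-U_{N'}\|_{X^2}^2+\|e_N-e_{N'}\|_{X^2}^2 .
\end{equation*}
The initial data converge in $X^2$ and $2<k-1$, so Gr\"onwall's lemma shows that $(U_N)$ is a Cauchy sequence in $C([0,T_1];X^2)$. Its limit $U=(\theta,z)$ satisfies $\|\theta(t)\|_{H^k}\le2E_0$ by Fatou's lemma.

Fix $k'\in(3,k)$. By interpolation, $U_N\to U$ in $C([0,T_1];X^{k'})$. Estimate~\eqref{eq:lip} with $k'$ in place of $k$, together with~\eqref{eq:error}, then gives $U_N'\to F(U)$ in $C([0,T_1];X^{k'-1})$. Therefore
\begin{equation*}
    U\in C^1([0,T_1];X^{k'-1}),\qquad U'=F(U),\qquad U(0)=(\theta_0,z_0).
\end{equation*}
Since $k'-1>2$, the Sobolev embedding shows that $\theta\in C^1([0,T_1]\times\R^2)$.

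\subsubsection{Step 3: Removing the Truncation}

Let
\begin{equation*}
    T=\min\left(T_1,\ \frac{\Phi(R_0)-\Phi(R_0/2)}{2C_0E_0}\right).
\end{equation*}
As $\|\theta\|_{H^{3-2s}}\le2E_0$, Lemma~\ref{lem:plateau} for the truncated system gives $r(t)\ge R_0/2=\rho$ on $[0,T]$. Thus~\eqref{eq:tube} holds, and $(\theta,z)$ solves~\eqref{eq:VW} on $[0,T]$. This proves Theorem~\ref{thm:exist}.\qed

\section{Uniqueness and Stability of Classical Solutions}\label{sec:uniqueness}

Both uniqueness and Theorem~\ref{thm:main}-$(ii)$ come from the following statement.

\begin{proposition}\label{prop:stab}
    For $i=1,2$, let $(\theta_i,z_i)$ be a solution of~\eqref{eq:VW} on $[0,T]$ such that $\|\theta_i(t)\|_{H^k}\le Q$ for all $t$, and $\theta_i(0)$ is constant on $B(z_i(0),R_i)$. Then~\eqref{eq:stab} holds on the whole of $[0,T]$ for $2\le\ell\le k-1$, with $C$ depending only on $s$, $k$, $T$, $Q$, $R_1$ and $R_2$.
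\end{proposition}

\begin{proof}
    Define $\rho>0$ by $\Phi(\rho)=\Phi(\min(R_1,R_2))-C_0QT$. By Lemma~\ref{lem:plateau}, each $U_i=(\theta_i,z_i)$ satisfies~\eqref{eq:tube} around its own point-vortex. So $\theta_i$ is $C^1$ on all of $[0,T]\times\R^2$, and both pairs solve pointwise the same truncated system, with radius $\rho$. The map $t\mapsto F(U_i(t))$ is bounded in $X^{k-1}$ by~\eqref{eq:lip} and pointwise continuous, hence weakly continuous. Integration in time thus gives $U_i(t)=U_i(0)+\int_0^tF(U_i)\,\dd\tau$ in $X^{k-1}$. Corollary~\ref{cor:gronwall} with $N=\infty$ yields~\eqref{eq:stab} with $C=\sqrt2\,e^{C_*(1+2Q)T}$.
\end{proof}

For two solutions with the same datum, the proposition applies on every compact interval $[0,T]$ where both are defined, and shows that they are equal. This completes Theorem~\ref{thm:main}-$(i)$.

For point $(ii)$, let $T_0$ be the smaller of the two times that Theorem~\ref{thm:exist} assigns to the data $(\theta_i(0),z_i(0))$. That theorem provides two solutions on $[0,T_0]$, with a bound $Q$ that depends only on the norms $\|\theta_i(0)\|_{H^k}$. By Proposition~\ref{prop:stab} they satisfy~\eqref{eq:stab}, with a constant of the required form. By uniqueness they coincide with the given solutions up to time $\min(T,T_0)$.\qed

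\begin{remark}
    Estimate~\eqref{eq:stab} also holds for $0\le\ell<2$. The condition $\ell\ge2$ was only needed because of~\eqref{eq:ode}. Under~\eqref{eq:tube} we have $A\theta_i(z_i)=(G\star\theta_i)(z_i)$, since $K_s-G$ is odd and supported in $B(0,\rho)$. The left side of~\eqref{eq:ode} is then at most $\|\nabla G\|_{L^2}\|\theta_1\|_{L^2}|y|+\|G\|_{L^2}\|f\|_{L^2}$, and the rest of the proof is unchanged. In particular the $L^2$ stability obtained in~\cite[Proposition~4.2]{CDG} for $s\ge1/2$ is true for all $0<s<1$.
\end{remark}

\section{Blow-up Criterion}\label{sec:blowup}

It remains to prove Theorem~\ref{thm:main}-$(iii)$. Suppose that $S=\int_0^{T^*}\|\theta(t)\|_{H^{3-2s}}\,\dd t$ is finite. Lemma~\ref{lem:plateau} gives
\begin{equation*}
    R(t)\ge r(t)\ge\Phi^{-1}\big(\Phi(R_0)-C_0S\big)>0\qquad\text{for all }t<T^*,
\end{equation*}
so $R(t)$ does not tend to $0$. The proof of Theorem~\ref{thm:main} is complete.\qed

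\end{document}
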